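\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Cgeq}{\mathcal{C}_{\geq}}
\newcommand{\Om}{\hat{\Omega}}
\newcommand{\tr}{^{\top}}
\newcommand{\Gap}{{\sf Gap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\|#1\|_{2}}
\newcommand{\sptb}{{\normalfont\texttt{Smooth PTB\textsuperscript{+}}}}
\newcommand{\rmp}{{\normalfont\texttt{RM\textsuperscript{+}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Fast Convergence for\\ Blackwell Approachability on Treeplexes}
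\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that \sptb, the Blackwell approachability algorithm of Chakrabarti, Grand-Cl\'ement and Kroer, solves two-player zero-sum extensive-form games at a $O(1/T)$ rate. The proof uses one identity, the Cauchy--Schwarz inequality and one telescoping sum. The identity that transfers regret from the cone to the treeplex also shows that the strategies are stable, so no separate geometric argument is needed. We show that the original bound is false for large values of the stabilization parameter $R_0$, and we prove it with the missing factor $R_0$, in every game, for an explicit range of stepsizes. This range contains the original stepsize for sparse games, matrix games and one further class. In the remaining games we fall short of the original statement: we may have to divide its stepsize by $(2\Om)^{1/2}$, where $\Om$ is the largest norm of a strategy.
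\end{abstract}

\section{Introduction}
We study the computation of Nash equilibria in two-player zero-sum {\em extensive-form games} (EFGs). Under perfect recall, this is the problem
\begin{equation}\label{eq:game}
\min_{x\in\cX}\max_{y\in\cY}\;\ip{x}{My},
\end{equation}
where $M$ is the payoff matrix and $\cX,\cY$ are the {\em treeplexes} of the two players~\cite{stengel}.

First-order methods such as Mirror Prox solve \eqref{eq:game} at a $O(1/T)$ rate~\cite{nemirovski}. In practice, counterfactual regret minimization~\cite{zinkevich} with Regret Matching$^+$ (\rmp,~\cite{tammelin}) is often preferred, although its guarantee is only $O(1/\sqrt T)$. Since \rmp{} is an instance of Blackwell approachability~\cite{blackwell}, several works have sought approachability algorithms with the faster rate. On the simplex, Farina et al.~\cite{farina23} obtain it by keeping the iterates of predictive \rmp{} away from the origin, and Cai et al.~\cite{cai} analyze this algorithm as Popov's method~\cite{popov} for a non-monotone operator. More recent variants obtain it without a stepsize, by changing the prediction step~\cite{zhang,sullins}.

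On treeplexes, Chakrabarti, Grand-Cl\'ement and Kroer~\cite{cgk} introduce {\em Smooth Predictive Treeplex Blackwell}$^+$ (\sptb), which has a stepsize $\eta$ and a stabilization parameter $R_0>0$. In the notation of Section~\ref{sec:prelim}, their main theorem (Theorem 4.7 of the arXiv version, whose numbering we use) states that the duality gap after $T$ iterations of self-play satisfies
\begin{equation}\label{eq:original}
\Gap_T\le\frac{2\Om^2}{\eta T}\qquad\text{for}\qquad\eta=\eta_\star:=\frac{R_0}{\sqrt{8d\Om^3}\,\|M\|}.
\end{equation}
Their proof combines a reduction from the treeplex to its conic hull, a geometric analysis of the normalization map, a regret bound for predictive mirror descent~\cite{farina21}, a change of norms, a theorem on regrets bounded by variation in utilities (RVU,~\cite{syrgkanis}), and the folk theorem on self-play~\cite{freund}. We know of no other proof for this algorithm.

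We aim for a proof that relies on none of these results as a black box. We make the following {\bf contributions}, summarized in Table~\ref{tab:results}.

\textbf{A short proof of the $O(1/T)$ rate.} We prove that $\Gap_T\le 2R_0\Om^2/(\eta T)$ in every EFG, for every $\eta\le R_0/(4\Om^2\nm{M})$ (Theorem~\ref{th:main}). For $R_0\le1$ this implies the inequality in \eqref{eq:original}. The main simplification is that the stability of the normalization map follows in one line from hyperplane forcing (Proposition~\ref{prop:stable}). Popov's potential argument, which we write out in full, then bounds the duality gap directly.

\textbf{The original constants.} As stated, \eqref{eq:original} is false for large $R_0$, so one must insert the factor $R_0$ or restrict $R_0$ (Proposition~\ref{prop:limits}). We prove the corrected bound at the stepsize $\eta_\star$ for sparse payoff matrices, for games with $d\ge4\Om^3$, and for matrix games. In all games we prove it at the stepsize $\eta_\star/(2\Om)^{1/2}$ (Corollary~\ref{cor:original}). {\em We neither prove nor refute it at $\eta_\star$ for all games.} As we explain in Section~\ref{sec:convergence}, the argument in \cite{cgk} does not settle this case either, because it omits one term of the loss.

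\begin{table}[htb]
\centering\small
\begin{tabular}{llll}
\toprule
\bf Result & \bf Games & \bf Stepsize & \bf Bound on $\Gap_T$\\
\midrule
Stated in \cite{cgk} & all & $\eta_\star$ & $2\Om^2/(\eta T)$, false for large $R_0$\\
Theorem~\ref{th:main} & all & $\le R_0/(4\Om^2\nm{M})$ & $2R_0\Om^2/(\eta T)$\\
Corollary~\ref{cor:original} & all & $\eta_\star/(2\Om)^{1/2}$ & $2R_0\Om^2/(\eta T)$\\
Corollary~\ref{cor:original} & sparse, $d\ge4\Om^3$, or matrix & $\eta_\star$ & $2R_0\Om^2/(\eta T)$\\
\bottomrule
\end{tabular}
\caption{Guarantees for \sptb{} in self-play.}\label{tab:results}
\end{table}

\section{Preliminaries on EFGs}\label{sec:prelim}
We recall the setting and the algorithm of \cite{cgk}.

\paragraph{Treeplexes.} A player has information sets (infosets) $j\in\mathcal J$, each with an action set $\mathcal A_j$ and a parent sequence $p_j$. A strategy has one coordinate for the empty sequence $\varnothing$ and one for each of the $n$ sequences $(j,b)$ with $b\in\mathcal A_j$. The strategies form the treeplex
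\[
\T=\Big\{x\in\R^{n+1}_+\;\Big|\;x_\varnothing=1,\ \sum_{b\in\mathcal A_j}x_{jb}=x_{p_j}\ \ \forall j\in\mathcal J\Big\}.
\]
We write $a$ for the unit vector of the coordinate $\varnothing$, so that $\ip{x}{a}=1$ on $\T$. Below, $\T$ stands for either $\cX\subset\R^{n_1+1}$ or $\cY\subset\R^{n_2+1}$. We let $d=\max\{n_1,n_2\}+1$, and $\Om$ is the largest $\ell_2$-norm of a strategy of either player, so that $1\le\Om\le\sqrt d$. We assume $M\neq0$. Its spectral norm is $\nm{M}$, and $\|M\|$ is the largest $\ell_2$-norm among its rows and columns.

\paragraph{Projections.} We use two textbook facts about the orthogonal projection $\Pi_\Z$ onto a nonempty closed convex set $\Z$. It is $1$-Lipschitz, and $p=\Pi_\Z(q-g)$ satisfies $\ip{q-g-p}{u-p}\le0$ for all $u\in\Z$. The latter can be written
\begin{equation}\label{eq:proj}
2\ip{g}{p-u}\le\nm{q-u}^2-\nm{p-u}^2-\nm{p-q}^2.
\end{equation}

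\paragraph{\sptb{} in self-play.} Each player works in the {\em stable region} $\Cgeq=\{\alpha x\mid\alpha\ge R_0,\ x\in\T\}$. This is the polyhedron obtained from $\T$ by replacing $x_\varnothing=1$ with $x_\varnothing\ge R_0$. At the point $\alpha x$, the player plays $x$ and converts the observed loss $\ell$ into
\[
f(x,\ell):=\ell-\ip{x}{\ell}\,a.
\]
Let $\Z$ be the product of the two stable regions. We define $F$ on $\Z\cup\{0\}$ by $F(0)=0$ and
\[
F(z)=\big(f(x,My),\,f(y,-M\tr x)\big)\qquad\text{for } z=(\alpha x,\beta y)\in\Z,\ (x,y)\in\cX\times\cY.
\]
A projection onto $\Z$ acts on each player separately. Hence, when both players run \sptb{} with the previous losses as predictions, the iterates are $\hat z_1=0$ and
\begin{equation}\label{eq:alg}
z_t=\Pi_\Z\big(\hat z_t-\eta F(z_{t-1})\big),\qquad \hat z_{t+1}=\Pi_\Z\big(\hat z_t-\eta F(z_t)\big),\qquad t\ge1.
\end{equation}
The strategies $(x_t,y_t)$ are given by $z_t=(\alpha_tx_t,\beta_ty_t)$. The theorem in \cite{cgk} does not specify the first prediction. We allow $z_0=R_0(x_0,y_0)$ for any pair of strategies $(x_0,y_0)$, and also $z_0=0$, which gives a zero first prediction. With $(\bar x_T,\bar y_T)=\frac1T\sum_{t=1}^T(x_t,y_t)$, the duality gap is
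\[
\Gap_T:=\max_{y\in\cY}\ip{\bar x_T}{My}-\min_{x\in\cX}\ip{x}{M\bar y_T}.
\]

\section{Stability of Blackwell Approachability on Treeplexes}\label{sec:stability}
In this section we show that $F$ is Lipschitz continuous. We need two properties of $f$.

{\em Hyperplane forcing.} For $x,x'\in\T$, any scalar $\alpha$ and any $\ell$, the equality $\ip{x}{a}=1$ gives
\begin{equation}\label{eq:forcing}
\ip{\alpha x}{f(x',\ell)}=\alpha\ip{x-x'}{\ell}.
\end{equation}
In particular, $f(x',\ell)$ is orthogonal to $x'$.

{\em Boundedness.} The vector $f(x,\ell)$ agrees with $\ell$ except at the coordinate $\varnothing$, where it equals $-\ip{x-a}{\ell}$. Since $\nm{x-a}^2=\nm{x}^2-1$ for $x\in\T$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:bounded}
\nm{f(x,\ell)}^2\le\nm{\ell}^2+(\nm{x}^2-1)\nm{\ell}^2\le\Om^2\nm{\ell}^2.
\end{equation}

Stability follows by taking the difference of two strategies as the loss.

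\begin{proposition}\label{prop:stable}
Let $R=\alpha x$ and $R'=\alpha'x'$, with $x,x'\in\T$ and $\alpha,\alpha'>0$. Then $\alpha\nm{x-x'}\le\Om\nm{R-R'}$.
\end{proposition}
\begin{proof}
By \eqref{eq:forcing} and \eqref{eq:bounded} with $\ell=x-x'$,
\[
\alpha\nm{x-x'}^2=\ip{R-R'}{f(x',x-x')}\le\Om\,\nm{R-R'}\,\nm{x-x'}.\qedhere
\]
\end{proof}

From now on, $L$ is the smallest Lipschitz constant of $F$ on $\Z\cup\{0\}$ for the $\ell_2$-norm.

\begin{proposition}\label{prop:lip}
We have $L\le2\Om^2\nm{M}/R_0$.
\end{proposition}
\begin{proof}
Let $z,z'\in\Z$ have strategies $(x,y)$ and $(x',y')$. The first block of $F(z)-F(z')$ is
\[
f\big(x,M(y-y')\big)-\ip{x-x'}{My'}\,a.
\]
By \eqref{eq:bounded} and Proposition~\ref{prop:stable}, its norm is at most
\[
\Om\nm{M}\big(\nm{y-y'}+\nm{x-x'}\big)\le\frac{\sqrt2\,\Om^2\nm{M}}{R_0}\nm{z-z'}.
\]
The second block obeys the same bound, which proves the claim on $\Z$. For $z'=0$, \eqref{eq:bounded} gives $\nm{F(z)}\le\Om\nm{M}\nm{(x,y)}\le\Om\nm{M}\nm{z}/R_0$.
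\end{proof}

\begin{remark}[Comparison with earlier proofs]
The use of \eqref{eq:forcing} to transfer regret between a set and its conic hull is standard~\cite{abernethy,farina21,cgk}. The statement of Proposition~\ref{prop:stable} is Proposition 4.5 in \cite{cgk}, where it is proved with two auxiliary points and an adapted orthonormal basis. Only its derivation from \eqref{eq:forcing} is ours. Analogues of both propositions for the simplex are due to Farina et al.~\cite{farina23}.
\end{remark}

\section{Convergence of \sptb}\label{sec:convergence}
We first prove the convergence rate, and then compare our constants with those of \eqref{eq:original}.

\paragraph{The $O(1/T)$ rate.} The potential in the next proof goes back to Popov~\cite{popov}, and we follow its treatment in Hsieh et al.~\cite{hsieh}. Those works assume monotonicity. Here \eqref{eq:forcing} takes its place, as it does on the simplex in \cite{farina23,cai}.

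\begin{theorem}\label{th:main}
Let $R_0>0$, and let $\eta>0$ satisfy $2\eta L\le1$, which holds whenever $\eta\le R_0/(4\Om^2\nm{M})$. Then, for every $T\ge1$, the iterates \eqref{eq:alg} satisfy
\begin{equation}\label{eq:main}
\Gap_T\le\frac{2R_0\Om^2}{\eta T}.
\end{equation}
\end{theorem}
\begin{proof}
Fix $(x,y)\in\cX\times\cY$. Let $u=R_0(x,y)\in\Z$, $F_t=F(z_t)$, and
\[
\Phi_t=\nm{\hat z_t-u}^2+\nm{\hat z_t-z_{t-1}}^2.
\]
Inequality \eqref{eq:proj}, applied to the two projections in \eqref{eq:alg}, gives
\begin{align*}
2\eta\ip{F_t}{\hat z_{t+1}-u}&\le\nm{\hat z_t-u}^2-\nm{\hat z_{t+1}-u}^2-\nm{\hat z_{t+1}-\hat z_t}^2,\\
2\eta\ip{F_{t-1}}{z_t-\hat z_{t+1}}&\le\nm{\hat z_{t+1}-\hat z_t}^2-\nm{\hat z_{t+1}-z_t}^2-\nm{z_t-\hat z_t}^2.
\end{align*}
Since $\Pi_\Z$ is $1$-Lipschitz, $\nm{z_t-\hat z_{t+1}}\le\eta\nm{F_t-F_{t-1}}\le\frac12\nm{z_t-z_{t-1}}$. Hence
\[
2\eta\ip{F_t-F_{t-1}}{z_t-\hat z_{t+1}}\le\tfrac12\nm{z_t-z_{t-1}}^2\le\nm{z_t-\hat z_t}^2+\nm{\hat z_t-z_{t-1}}^2.
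\]
The three displayed inequalities add up to $2\eta\ip{F_t}{z_t-u}\le\Phi_t-\Phi_{t+1}$. By \eqref{eq:forcing}, we have $\ip{F_t}{z_t}=0$ and $\ip{F_t}{u}=R_0(\ip{x}{My_t}-\ip{x_t}{My})$. Summing over $t$, we obtain
\[
2\eta R_0T\big(\ip{\bar x_T}{My}-\ip{x}{M\bar y_T}\big)\le\Phi_1=\nm{u}^2+\nm{z_0}^2\le4R_0^2\Om^2.
\]
Maximizing over $(x,y)$ gives \eqref{eq:main}.
\end{proof}

With $\eta=R_0/(4\Om^2\nm{M})$, the guarantee reads $\Gap_T\le8\Om^4\nm{M}/T$.

\paragraph{The original stepsize.} The next corollary compares the condition $2\eta L\le1$ with the stepsize $\eta_\star$ of \eqref{eq:original}. Its proof is in Appendix~\ref{app:original}. By a {\em matrix game} we mean that each player has a single infoset and that the row and the column of $M$ indexed by $\varnothing$ are zero.

\begin{corollary}\label{cor:original}
The bound \eqref{eq:main} holds in every game for $\eta=\eta_\star/(2\Om)^{1/2}$. It holds for $\eta=\eta_\star$ in each of the following cases:
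\begin{enumerate}
\item $2\Om\nm{M}^2\le d\|M\|^2$, which is true if each column of $M$ has at most $d/(2\Om)$ nonzero entries;
\item $d\ge4\Om^3$;
\item the game is a matrix game.
\end{enumerate}
In these three cases, \eqref{eq:original} holds exactly as stated for every $R_0\le1$.
\end{corollary}

\paragraph{Limits of the original statement.} Our statement differs from \eqref{eq:original} in the factor $R_0$ and in the stepsize. The next proposition, proved in Appendix~\ref{app:limits}, accounts for both differences.

\begin{proposition}\label{prop:limits}
\leavevmode
\begin{enumerate}
\item There is a matrix game in which, for all sufficiently large $R_0$, \eqref{eq:original} fails at every $T\ge1$.
\item There is a sequence of EFGs along which $\eta_\star L\to\infty$.
\end{enumerate}
\end{proposition}

The first part reflects the choice of comparator in \cite{cgk}: a strategy belongs to the stable region only if $R_0\le1$. The second part concerns the step of \cite[Appendix H]{cgk} that invokes the RVU theorem. There the losses $f(x_t,My_t)$ and $f(y_t,-M\tr x_t)$ are identified with $My_t$ and $-M\tr x_t$, which drops the terms $\mp\ip{x_t}{My_t}a$. These are the terms that make $\eta_\star L$ unbounded in our example. The example shows that no estimate of $L$ can extend Corollary~\ref{cor:original} to $\eta_\star$ in all games. It does not show that \eqref{eq:main} fails at $\eta_\star$.

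\section{Conclusion}
The $O(1/T)$ rate of \sptb{} follows from hyperplane forcing and Popov's potential. Hyperplane forcing is used twice, once to prove that the strategies are stable and once to recognize the duality gap. This gives the bound of \cite{cgk}, with the correct dependence on $R_0$, for every stepsize with $2\eta L\le1$. We leave open whether the bound also holds at the original stepsize in the games where $2\eta_\star L>1$.

\appendix
\section{Proof of Corollary~\ref{cor:original}}\label{app:original}
\begin{proof}
Suppose that each column of $M$ has at most $s$ nonzero entries. The Cauchy--Schwarz inequality in each row gives, for every $w$,
\begin{equation}\label{eq:sparse}
\nm{Mw}^2\le\|M\|^2\sum_i\sum_{j:M_{ij}\neq0}w_j^2\le s\|M\|^2\nm{w}^2.
\end{equation}
We can always take $s=d$. Therefore
\[
\frac{\eta_\star}{(2\Om)^{1/2}}=\frac{R_0}{4\Om^2\sqrt d\,\|M\|}\le\frac{R_0}{4\Om^2\nm{M}},
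\]
and Theorem~\ref{th:main} gives the first claim. For $\eta=\eta_\star$, the condition $2\eta L\le1$ reads
\begin{equation}\label{eq:need}
R_0^2L^2\le2d\,\Om^3\|M\|^2.
\end{equation}
In case 1 this follows from Proposition~\ref{prop:lip}, and the sparsity criterion follows from \eqref{eq:sparse}.

For cases 2 and 3 we use a second estimate of $L$. Let $\kappa$ be the largest total weight that a strategy of the first player puts on the nonzero rows of $M$, or that a strategy of the second player puts on the nonzero columns. By the triangle inequality, the vectors $My$, $M(y-a)$, $M\tr x$ and $M\tr(x-a)$ have norm at most $\kappa\|M\|$ for all strategies $x,y$.

Let $z,z'\in\Z$ have strategies $(x,y)$ and $(x',y')$, and let $\delta=\nm{(x-x',y-y')}$. The first block of $F(z)-F(z')$ agrees with $M(y-y')$ except at the coordinate $\varnothing$, where its absolute value is
\[
\big|\ip{x-x'}{My}+\ip{M\tr(x'-a)}{y-y'}\big|\le\sqrt2\,\kappa\|M\|\,\delta.
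\]
The second block is symmetric, so $\nm{F(z)-F(z')}^2\le(\nm{M}^2+4\kappa^2\|M\|^2)\delta^2$. Proposition~\ref{prop:stable} gives $\delta\le\Om\nm{z-z'}/R_0$. Together with the bound for $z'=0$ in the proof of Proposition~\ref{prop:lip}, this shows that
\[
R_0^2L^2\le\Om^2\big(\nm{M}^2+4\kappa^2\|M\|^2\big)\le\Om^2(s+4\kappa^2)\|M\|^2.
\]
Thus \eqref{eq:need} holds as soon as $s+4\kappa^2\le2d\,\Om$.

{\em Case 2.} Every $x\in\T$ is an average of strategies with entries in $\{0,1\}$. To see this, draw independently at each infoset $j$ the action $b$ with probability $x_{jb}/x_{p_j}$ (arbitrarily if $x_{p_j}=0$). For a vector with entries in $\{0,1\}$, the $\ell_1$-norm equals the squared $\ell_2$-norm. Hence $\kappa\le\Om^2$, and $s+4\kappa^2\le d+4\Om^4\le d+d\,\Om\le2d\,\Om$.

{\em Case 3.} Here $\Om=\sqrt2$, $\kappa\le1$ and $d\ge2$, and we can take $s=d-1$. Hence $s+4\kappa^2\le d+3\le2\sqrt2\,d$.
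\end{proof}

\section{Proof of Proposition~\ref{prop:limits}}\label{app:limits}
\begin{proof}
{\em Part 1.} Multiplying $R_0$ and $\eta$ by $c>0$ multiplies $\Z$ by $c$. By induction on $t$, it multiplies all iterates in \eqref{eq:alg} by $c$ and leaves the strategies unchanged. Since $\eta_\star$ is proportional to $R_0$, the strategies computed with $\eta=\eta_\star$ do not depend on $R_0$.

Now give each player one infoset with two actions, index the coordinates by $(\varnothing,1,2)$, and let
\[
M=\begin{pmatrix}0&0&0\\0&0&0\\0&1&1\end{pmatrix}.
\]
Then $d=3$, $\Om=\|M\|=\sqrt2$, and $My=(0,0,1)$ for every $y\in\cY$. So $\Gap_T$ is the probability that $\bar x_T$ assigns to action $2$. By \eqref{eq:bounded}, the first player's first prediction has norm at most $\sqrt2$. Hence $\alpha_1x_1$ is within distance $\sqrt2\,\eta_\star<R_0/2$ of $\Pi_{\Cgeq}(0)=R_0(1,\frac12,\frac12)$. It follows that $x_1$ assigns to action $2$ a probability $p>0$, which does not depend on $R_0$. We conclude that $\Gap_T\ge p/T$ for all $T$, whereas $2\Om^2/\eta_\star\to0$ as $R_0\to\infty$.

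{\em Part 2.} Let $k\ge1$. The first player chooses {\em in} or {\em out}. After {\em out}, the game ends with payoff $0$. After {\em in}, each player privately observes an independent uniform signal in $\{1,\dots,k\}$ and picks one of two actions without seeing the other's choice, and the first player pays $k^2$. The matrix $M$ is zero except for a $2k\times2k$ block of ones, and
\[
d=2k+3,\qquad\Om^2=k+2,\qquad\|M\|^2=2k,\qquad\ip{x}{My}=k^2x_{\rm in}.
\]
Let $x$ be a strategy that plays {\em in}, let $x'$ be the strategy that plays {\em out}, and let $y\in\cY$. The points $z=R_0(x,y)$ and $z'=R_0(x+x',y)$ belong to $\Z$, and $\nm{z-z'}=R_0\nm{x'}=\sqrt2R_0$. The probability of {\em in} is $1$ at $z$ and $\frac12$ at $z'$. So the two $\varnothing$-coordinates of $F$ are $(-k^2,k^2)$ at $z$ and $(-k^2/2,k^2/2)$ at $z'$. This gives $L\ge k^2/(2R_0)$, and
\[
\eta_\star L\ge\frac{k^2}{8\sqrt{k(2k+3)}\,(k+2)^{3/4}}\sim\frac{k^{1/4}}{8\sqrt2}\qquad\text{as }k\to\infty.\qedhere
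\]
\end{proof}

\end{document}
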